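\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\hp}{\tfrac{\pi}{2}}

\begin{document}
\title{Non-proper $H$-Planes in $\HH^3$ by the Implicit Function Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskunuzer, Meeks and Tinaglia showed that, for each $H\in[0,1)$, hyperbolic three-space contains a complete embedded plane of constant mean curvature $H$ that spirals between two catenoids. We give a short proof of their theorem, based on one application of the implicit function theorem.
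\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Colding and Minicozzi~\cite{cm}, a complete embedded minimal surface of finite topology in $\R^3$ must be proper. Meeks and Rosenberg~\cite{mr} reached the same conclusion assuming only positive injectivity radius, and Meeks and Tinaglia~\cite{mt} treated non-zero constant mean curvature.

In $\HH^3$ properness fails for every mean curvature $H\in[0,1)$, as the following theorem of Coskunuzer, Meeks and Tinaglia~\cite{cmt1} shows. The purpose of this paper is to give a simpler proof of it. The catenoids in the statement are written down in the Appendix.

\begin{theorem}\label{main}
Let $H\in[0,1)$. Then $\HH^3$ contains a complete, embedded, simply-connected, stable surface $\Sigma_H$ of constant mean curvature $H$, and two stable spherical catenoids $C_1,C_2$ of constant mean curvature $H$ with a common axis $L$, such that:
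\begin{enumerate}
\item The surfaces $\Sigma_H$, $C_1$, $C_2$ are the three leaves of a lamination, which is the closure of $\Sigma_H$. Hence $\Sigma_H$ is not proper.
\item At infinity, $\Sigma_H$ is bounded by two embedded curves, each spiraling from an asymptotic circle of $C_1$ to an asymptotic circle of $C_2$.
\item If $K_L$ is the Killing field of the rotations about $L$, then $\Sigma_H$ meets each orbit of $K_L$ between $C_1$ and $C_2$ exactly once, and transversely. The closed region between the catenoids is foliated by $C_1$, $C_2$ and the images of $\Sigma_H$ under these rotations.
\end{enumerate}
\end{theorem}

Item (2) is meant as in~\cite{cmt1}: the limit set of $\Sigma_H$ at infinity is the closure of the two curves, which consists of the curves and the four circles.

The first non-proper minimal plane in $\HH^3$ is due to Coskunuzer~\cite{cos}. For analogues in $\HH^2\times\R$ see~\cite{rt,cmt2}, and for the properness of finite topology surfaces in $\HH^3$ when $H\ge1$ see the survey~\cite[Theorem 11.15]{mpt}.

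The proof in~\cite{cmt1} solves a sequence of Plateau problems for integral currents, extracts a limit lamination using curvature estimates for stable surfaces, and then excludes unwanted leaves using barriers and the classification of rotational surfaces. We keep its geometric picture, namely a plane with spiral boundary in the universal cover of a region foliated by catenoids. We then obtain the plane directly, as a small graph over the universal cover of one catenoid. Besides the implicit function theorem, we use only the maximum principle and linear Schauder theory. As in~\cite{cmt1}, the two catenoids are close to each other.

Perturbing the boundary at infinity by the implicit function theorem in weighted H\"older spaces is a standard method; see Graham and Lee~\cite{gl} for Einstein metrics and Alexakis and Mazzeo~\cite{am} for minimal surfaces. Breiner and Kleene~\cite{bk} construct spiraling minimal disks in $\R^3$ by a perturbation whose correction term carries a weight in the angular variable. What is particular to our argument is the choice of weight in~\eqref{ansatz}, which makes embeddedness and non-properness immediate.

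\section{An outline of the construction}

Fix $H\in[0,1)$; mean curvature is the average of the principal curvatures. We use the upper half-space model, with $L$ the vertical axis. The map
\[
(t,y,\theta)\mapsto \frac{e^t}{\sqrt{1+y^2}}\,(\cos\theta,\sin\theta,y),\qquad t\in\R,\ y>0,\ \theta\in\R/2\pi\ZZ,
\]
parametrizes $\HH^3\setminus L$ and extends to the ideal boundary at $y=0$. In these coordinates $K_L=\partial_\theta$, the axis is at $y=\infty$, and the metric is
\begin{equation}\label{metric}
g=\frac{h+d\theta^2}{y^2},\qquad h=(1+y^2)\,dt^2+\frac{dy^2}{1+y^2}.
\end{equation}
Note that $h$ is smooth at $y=0$ and has determinant $1$.

Proposition~\ref{foliation} in the Appendix gives an explicit family of spherical catenoids $\C^a$ of mean curvature $H$. They are generated by curves
\[
\gamma(a,s)=(t(a,s),\,y(a,s)),\qquad y=a\cos s,\qquad |s|<\hp,
\]
where $t$ is odd in $s$. For $a$ in a suitable bounded open interval $I$, the map $\gamma$ is a smooth embedding of the closed rectangle $\ov I\times[-\hp,\hp]$, with Jacobian
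\[
J=t_sy_a-t_ay_s>0 .
\]
So $(a,s,\theta)$ are coordinates, valid up to the ideal boundary $s=\pm\hp$, on a region foliated by the catenoids $\C^a=\{a=\text{const}\}$.

Let $S=(-\hp,\hp)\times\R$. A function $u\colon S\to I$ defines an immersion
\[
\Phi_u(s,\theta)=(u(s,\theta),\,s,\,\theta\bmod 2\pi).
\]
If $u$ increases in $\theta$ from one constant to another, then $\Phi_u$ is injective and spirals between two catenoids. Fix $a_0\in I$. We look for such a function in the form
\begin{equation}\label{ansatz}
u=a_0+f(\theta)+f'(\theta)\,v(s,\theta),\qquad f(\theta)=\ve\tanh(\ve\theta),
\end{equation}
where $v$ is small and vanishes on $\partial S$. Because the correction is a multiple of $f'$, smallness of $v$ forces $u_\theta>0$. Because constants solve the mean curvature equation, that equation can be divided by $f'$. At $\ve=0$ the quotient is an invertible linear equation for $v$, so the implicit function theorem applies. We carry this out in Section~\ref{sec3} and read off Theorem~\ref{main} in Section~\ref{sec4}.

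\section{The examples}\label{sec3}

\subsection{The mean curvature of a graph}

The indices $1,2$ refer to $s,\theta$, repeated indices are summed, and $|\cdot|_h$ is the norm of $h$. By~\eqref{metric}, the volume form of $\HH^3$ is $J(a\cos s)^{-3}\,da\,ds\,d\theta$, and the area form of $\Phi_u$ is
\[
\frac{\Lambda(s,u,Du)}{\cos^2 s}\,ds\,d\theta,\qquad
\Lambda(s,a,p)=\frac1{a^2}\sqrt{|\gamma_s+p_1\gamma_a|_h^2+J^2p_2^2}.
\]
Since $J>0$, the function $\Lambda$ is smooth for all $p\in\R^2$ and all $(a,s)$ near $\ov I\times[-\hp,\hp]$.

Let $H_u$ be the mean curvature of $\Phi_u$ for the normal on the side of increasing $a$. The first variation of area gives
\[
\frac{2JH_u}{(u\cos s)^3}=\partial_i\Big(\frac{\Lambda_{p_i}}{\cos^2s}\Big)-\frac{\Lambda_a}{\cos^2s}.
\]
Multiplying by $\cos^3s$ and expanding, we find that $Q(u):=2Ju^{-3}(H_u-H)$ equals $\cos s\,\Lambda_{p_ip_j}u_{ij}+b(s,u,Du)$, where
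\begin{equation}\label{b}
b(s,a,p)=\cos s\,(\Lambda_{p_1s}+p_i\Lambda_{p_ia}-\Lambda_a)+2\sin s\,\Lambda_{p_1}-2HJa^{-3}.
\end{equation}
Constant functions parametrize the catenoids, so $b(s,a,0)=0$. Therefore
\begin{equation}\label{Q}
Q(u)=\cos s\,\Lambda_{p_ip_j}(s,u,Du)\,u_{ij}+b^i(s,u,Du)\,u_i,
\end{equation}
with smooth coefficients $b^i(s,a,p)=\int_0^1b_{p_i}(s,a,\sigma p)\,d\sigma$.

We evaluate the coefficients at $(a,p)=(a_0,0)$. As $\Lambda$ and $b$ are even in $p_2$, we have $\Lambda_{p_1p_2}=b^2=0$ there. The functions
\[
A(s):=\Lambda_{p_1p_1}=\frac{J^2}{a_0^2|\gamma_s|_h^3},\qquad
B(s):=\Lambda_{p_2p_2}=\frac{J^2}{a_0^2|\gamma_s|_h}
\]
are smooth, positive and even on $[-\hp,\hp]$. Differentiating~\eqref{b} in $p_1$ gives $b^1=A'\cos s+2A\sin s$. Thus the linearization of $Q$ at $a_0$ is
\begin{equation}\label{L}
\cL v=\cos s\,(Av_{ss}+Bv_{\theta\theta})+(A'\cos s+2A\sin s)\,v_s .
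\end{equation}

\subsection{The linear problem}

For points $z=(s,\theta)$ and $z'=(s',\theta')$ of $S$, write $|z-z'|$ for the Euclidean distance. Let $Y$ be the space of functions on $S$ for which
\[
\|\phi\|_Y=\sup_S|\phi|+\sup_{z\ne z'}\ \min(\cos s,\cos s')^{1/2}\,\frac{|\phi(z)-\phi(z')|}{|z-z'|^{1/2}}
\]
is finite. It is a Banach algebra, and $\|\phi\|_Y\le 3(\sup|\phi|+\sup|D\phi|)$. Let $X$ be the Banach space of functions $v\in C^2(S)$ for which
\[
\|v\|_X=\|v/\cos s\|_Y+\|Dv\|_Y+\|\cos s\,D^2v\|_Y
\]
is finite.

We recall two facts about a uniformly elliptic equation $\alpha^{ij}v_{ij}+\alpha^iv_i=\phi$ with coefficients and right side in $C^{0,1/2}(\ov D)$, where $D$ is a smooth bounded domain. First, it has a solution in $C^{2,1/2}(\ov D)$ that vanishes on $\partial D$~\cite[Theorem 6.14]{gt}. Second, for $D'\Subset D$, solutions satisfy the interior Schauder estimate
\[
\|v\|_{C^{2,1/2}(D')}\le C\big(\sup\nolimits_D|v|+\|\phi\|_{C^{0,1/2}(D)}\big),
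\]
where $C$ depends only on $D'$, $D$, the ellipticity constant and the H\"older norms of the coefficients~\cite[Corollary 6.3]{gt}. The next lemma combines these facts with a barrier, in the manner of~\cite[Section 6.5]{gt}.

\begin{lemma}\label{linear}
The operator $\cL\colon X\to Y$ is an isomorphism.
\end{lemma}

\begin{proof}
Boundedness is clear from~\eqref{L}. Define
\[
\psi(s)=\int_s^{\pi/2}\frac{\sin\sigma}{A(\sigma)}\,d\sigma .
\]
Since $A$ is even, so is $\psi$, and $0<\psi\le C\cos s$ on $S$. From $A\psi'=-\sin s$ we get
\[
\cL\psi=-\cos^2s-2\sin^2s\le-1 .
\]

Suppose that $v\in X$ and $\cL v=0$. If $M>2\max B$, then $\chi=\theta^2+M\psi$ satisfies $\cL\chi<0$. So for $\delta>0$ the functions $\pm v-\delta\chi$ have no interior maximum. They are non-positive on $\partial S$ and for large $|\theta|$, because $|v|\le\|v\|_X\cos s$. Hence $|v|\le\delta\chi$ for every $\delta>0$, and $v=0$.

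Now let $\|\phi\|_Y\le1$. Exhaust $S$ by smooth domains $D_n\Subset S$, and solve $\cL v_n=\phi$ in $D_n$ with $v_n=0$ on $\partial D_n$. The maximum principle gives $|v_n|\le\psi$. By the Schauder estimate, a subsequence converges to a solution $v\in C^{2,1/2}_{\rm loc}(S)$ of $\cL v=\phi$ with $|v|\le\psi$.

To bound $\|v\|_X$, fix $z_0=(s_0,\theta_0)\in S$ and put $d=\cos s_0$. The disk $|z-z_0|\le d/2$ lies in $S$, and on it $\frac12\le d^{-1}\cos s\le\frac32$. The function $w(\xi)=d^{-1}v(z_0+d\xi)$, defined for $|\xi|\le\frac12$, satisfies
\[
\frac{\cos s}{d}\,(Aw_{11}+Bw_{22})+(A'\cos s+2A\sin s)\,w_1=\phi(z_0+d\xi).
\]
The ellipticity constant, the H\"older norms in $\xi$ of the coefficients and of the right side, and $\sup|w|$ are all controlled independently of $z_0$. Hence so is the $C^{2,1/2}$ norm of $w$ on $|\xi|<\frac14$. This bounds $v/\cos s$, $Dv$ and $\cos s\,D^2v$, together with their weighted H\"older quotients for pairs with $|z-z_0|<d/4$. For all other pairs the quotient is at most four times the supremum. Thus $\|v\|_X\le C$.
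\end{proof}

\subsection{The spiraling graph}

\begin{proposition}\label{graph}
For every sufficiently small $\ve>0$ there is a smooth function $u\colon S\to I$ with $H_u\equiv H$ such that, for $f(\theta)=\ve\tanh(\ve\theta)$,
\begin{equation}\label{estimates}
u_\theta\ge\tfrac12f'>0,\qquad |u-a_0-f|\le f'\cos s,\qquad |Du|+\cos s\,|D^2u|\le Cf'.
\end{equation}
\end{proposition}

\begin{proof}
Put $\rho=f'=\ve^2-f^2$, so that $\rho'=-2f\rho$. For $u=a_0+f+\rho v$ we then have $u_i=\rho q_i$ and $u_{ij}=\rho m_{ij}$, where
\begin{equation}\label{qm}
\begin{aligned}
q_1&=v_s, & q_2&=1+v_\theta-2fv,\\
m_{11}&=v_{ss}, & m_{12}&=m_{21}=v_{s\theta}-2fv_s,\\
&& m_{22}&=v_{\theta\theta}-2f-4fv_\theta+(4f^2-2\rho)v .
\end{aligned}
\end{equation}
By~\eqref{Q}, $Q(u)=\rho\,F(f,\rho,v)$, where
\begin{equation}\label{F}
F(f,\rho,v)=\cos s\,\Lambda_{p_ip_j}(s,a_0+f+\rho v,\rho q)\,m_{ij}+b^i(s,a_0+f+\rho v,\rho q)\,q_i .
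\end{equation}

Now regard $f$ and $\rho$ in~\eqref{qm} and~\eqref{F} as independent small elements of $Y$. Then $F$ is a fixed smooth function of
\[
s,\quad f,\quad \rho,\quad v,\quad Dv,\quad \cos s\,D^2v,
\]
all of which belong to $Y$ when $v\in X$. Composition with a smooth function $G$ is a $C^1$ operation on tuples $\phi$ of elements of $Y$ whose range is relatively compact in the domain of $G$. Indeed, $\|G\circ\phi\|_Y\le C(1+\|\phi\|_Y)$, and the same bound for the second derivatives of $G$ controls the Taylor remainder. So $F$ is a $C^1$ map from a neighborhood of the origin in $Y\times Y\times X$ to $Y$. Since $b^2(s,a_0,0)=0$,
\[
F(0,0,v)=\cL v .
\]
By Lemma~\ref{linear} and the implicit function theorem, for all small $(f,\rho)\in Y\times Y$ the equation $F(f,\rho,v)=0$ has a solution $v\in X$, and $v\to0$ as $(f,\rho)\to0$.

Return to $f=\ve\tanh(\ve\theta)$ and $\rho=f'$. These functions and their derivatives tend to zero uniformly as $\ve\to0$, so they tend to zero in $Y$. For small $\ve$ we therefore obtain a solution $u\colon S\to I$ of $Q(u)=0$ with $\|v\|_X\le1$ and $|v_\theta-2fv|\le\frac12$. The inequalities~\eqref{estimates} follow from~\eqref{qm}. Finally, $u$ is a $C^{2,1/2}_{\rm loc}$ solution of the mean curvature equation, so it is smooth by elliptic regularity~\cite[Theorem 6.17]{gt}.
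\end{proof}

\section{Constructing the surface $\Sigma_H$}\label{sec4}

Fix $\ve$ and $u$ as in Proposition~\ref{graph}, with $\ve$ so small that $a_1=a_0-\ve$ and $a_2=a_0+\ve$ lie in $I$. Set
\[
\Sigma_H=\Phi_u(S),\qquad C_1=\C^{a_1},\qquad C_2=\C^{a_2}.
\]
These surfaces have constant mean curvature $H$. By~\eqref{estimates}, $u$ tends to $a_1$ as $\theta\to-\infty$ and to $a_2$ as $\theta\to+\infty$, uniformly in $s$. Also, $u$ extends continuously to $\ov S$, with $u=a_0+f$ on $\partial S$.

\begin{claim}\label{one}
$\Sigma_H$ is a complete embedded plane. It meets each orbit of $K_L$ between $C_1$ and $C_2$ once, transversely.
\end{claim}

\begin{proof}
As $u_\theta>0$, each $u(s,\cdot)$ is a diffeomorphism from $\R$ onto $(a_1,a_2)$. Inverting it exhibits $\Sigma_H$ as the graph $\theta=\Theta(a,s)\bmod2\pi$ of a smooth function $\Theta$ on $(a_1,a_2)\times(-\hp,\hp)$. The orbits in question are the circles on which $(a,s)$ is constant, so this proves everything except completeness.

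By compactness of $\ov I\times[-\hp,\hp]$, we have $h\ge c\,(da^2+ds^2)$ for some $c>0$. By~\eqref{metric}, the metric induced by $\Phi_u$ is then at least a positive multiple of $(ds^2+d\theta^2)/\cos^2s$, which is the complete hyperbolic metric of $S$.
\end{proof}

Define two curves in the ideal boundary by
\[
\Gamma^\pm(\theta)=(a_0+f(\theta),\,\pm\hp,\,\theta\bmod2\pi),\qquad\theta\in\R .
\]
They are disjoint and, since $f'>0$, embedded. Each spirals into an asymptotic circle of $C_1$ as $\theta\to-\infty$ and into one of $C_2$ as $\theta\to+\infty$.

\begin{claim}\label{two}
The closure of $\Sigma_H$ in $\HH^3$ is $\Sigma_H\cup C_1\cup C_2$. Its limit set at infinity is $\Gamma^+\cup\Gamma^-\cup\partial_\infty C_1\cup\partial_\infty C_2$.
\end{claim}

\begin{proof}
Consider a sequence $\Phi_u(s_n,\theta_n)$ that converges in $\HH^3\cup\partial_\infty\HH^3$. If $\theta_n$ is bounded, the limit lies in $\Phi_u(\ov S)=\Sigma_H\cup\Gamma^+\cup\Gamma^-$. Otherwise $u(s_n,\theta_n)$ tends to $a_1$ or $a_2$ along a subsequence, and the limit lies in $C_i\cup\partial_\infty C_i$ for $i=1$ or $2$. Conversely, every point of $\Phi_u(\ov S)$ is such a limit, and for $(s,\theta)\in\ov S$ the points $\Phi_u(s,\theta+2\pi n)$ tend to $(a_1,s,\theta)$ as $n\to-\infty$ and to $(a_2,s,\theta)$ as $n\to+\infty$.
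\end{proof}

\begin{claim}\label{three}
The catenoids $C_1,C_2$ and the rotated images of $\Sigma_H$ foliate the region $\{a_1\le a\le a_2\}$, and $\Sigma_H\cup C_1\cup C_2$ is a lamination.
\end{claim}

\begin{proof}
For $\mu\in I$ define $u^\mu\colon S\to I$ by
\[
u^\mu(s,\theta)=
\begin{cases}
u(s,\theta+\beta)&\text{if }\mu=a_0+f(\beta),\ \beta\in\R,\\
\mu&\text{if }\mu\notin(a_1,a_2).
\end{cases}
\]
Its graph is a rotated image of $\Sigma_H$ in the first case and a catenoid in the second. By~\eqref{estimates}, $u^\mu$ is strictly increasing in $\mu$ and depends continuously on $\mu$ in $C^2_{\rm loc}$, hence in $C^\infty_{\rm loc}$ by elliptic regularity. So, with $\theta$ restricted to any open interval of length less than $2\pi$, the map
\[
(\mu,s,\theta)\mapsto(u^\mu(s,\theta),s,\theta)
\]
is a homeomorphism onto an open subset of $\HH^3$ and is a foliation chart. These charts cover $\{a\in I\}$. In each of them, $\Sigma_H\cup C_1\cup C_2$ is the union of the plaques with $\mu$ in the closed set $\{a_1,a_2\}\cup\{a_0+f(2\pi n)\mid n\in\ZZ\}$.
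\end{proof}

It remains to check stability. The normal component of $\partial_a$ along $C_i$ and that of $K_L$ along $\Sigma_H$ are Jacobi functions, since they come from variations through surfaces of mean curvature $H$. Neither vanishes anywhere. A surface with a nowhere zero Jacobi function $\varphi$ is stable~\cite{fs}, because the second variation in a compactly supported direction $\eta$ equals $\int\varphi^2|\nabla(\eta/\varphi)|^2\ge0$. Together with Claims~\ref{one}--\ref{three}, this proves Theorem~\ref{main}. \qed

\section{Appendix}

Here a \emph{spherical catenoid} is a properly embedded constant mean curvature annulus of revolution about $L$ that is asymptotic to two disjoint circles. These surfaces were analyzed by Gomes~\cite{gom}; see~\cite{bs} for their stability in the minimal case and~\cite[Appendix]{cmt1} for the foliations they form. We need only those far from the axis, and we derive what we need from the classical first integral.

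For $a\ge0$ and $s\in\R$ put
\[
k=\sqrt{1+a^2}-H>0,\qquad P=H+k\cos^2s,\qquad R=\sqrt{1-H^2+k^2\cos^2s}>0,
\]
and define $\gamma=(t,y)$ by
\[
y=a\cos s,\qquad t=a\,\tau(a,s),\qquad
\tau(a,s)=\int_0^s\frac{P(a,\sigma)\,d\sigma}{(1+a^2\cos^2\sigma)\,R(a,\sigma)} .
\]
The function $\tau$ is smooth, including at $a=0$. It is odd in $s$, and $\tau_s>0$ for $|s|<\hp$.

\begin{proposition}\label{foliation}
\leavevmode
\begin{enumerate}
\item For each $a>0$, rotating the curve $\gamma(a,s)$, $|s|<\hp$, about $L$ produces a spherical catenoid $\C^a$. Its mean curvature is $H$ for the normal pointing to the side that contains $L$.
\item There is a bounded open interval $I$, with $\ov I\subset(0,\infty)$, such that $\gamma$ embeds $\ov I\times[-\hp,\hp]$ with $J=t_sy_a-t_ay_s>0$. For $a\in I$, the field $\partial_a$ points to the side of $\C^a$ that contains $L$.
\end{enumerate}
\end{proposition}

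\begin{proof}
(1) Since $t_s>0$, the curve is a graph $y=y(t)$. It ends at two distinct points of $\{y=0\}$, so $\C^a$ is a properly embedded annulus asymptotic to two circles.

A surface of revolution $y=y(t)$ has mean curvature $H$ toward $L$ exactly when it is critical for area minus $2H$ times the volume enclosed around $L$. By~\eqref{metric}, this functional has Lagrangian
\[
\frac1{y^2}\bigg(\sqrt{1+y^2+\frac{\dot y^2}{1+y^2}}-H\bigg),\qquad \dot y=\frac{dy}{dt},
\]
which does not involve $t$. Where $\dot y\ne0$, its Euler--Lagrange equation is therefore equivalent to the constancy of
\begin{equation}\label{integral}
\frac1{y^2}\bigg(\frac{(1+y^2)\,t_s}{|\gamma_s|_h}-H\bigg).
\end{equation}
Using $(H+k)^2=1+a^2$, one finds $P^2+R^2\sin^2s=1+y^2$. Hence $|\gamma_s|_h=a/R$, and~\eqref{integral} equals $(P-H)/y^2=k/a^2$, a constant. So the mean curvature is $H$ for $s\ne0$, and by continuity also for $s=0$.

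(2) We have
\[
J/a=\tau_s\cos s+(\tau+a\tau_a)\sin s .
\]
At $a=0$ the right side is $\tau_s\cos s+\tau\sin s$. On $[-\hp,\hp]$ both terms are non-negative; the first is positive for $|s|<\hp$ and the second for $s\ne0$. By compactness, $J>0$ on $\{a_*\}\times[-\hp,\hp]$ for some small $a_*>0$. Thus $\gamma$ is a local diffeomorphism near this compact segment and is injective on it, so it is a diffeomorphism on a neighborhood of the segment. Take for $I$ a short interval about $a_*$. Finally, $\partial_a$ is transverse to $\C^a$, and at $s=0$ it equals $\partial_y$, which points toward $L$.
\end{proof}

\end{document}
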